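\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\pdim}{pdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Edge rings of complete multipartite graphs]{Short proofs on conic divisorial ideals and non-commutative crepant resolutions of edge rings of complete multipartite graphs}
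\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13C14; Secondary 13F65, 14M25, 16S38, 52B20}
\keywords{class groups, conic divisorial ideals, non-commutative crepant resolutions, edge rings, complete multipartite graphs}

\begin{abstract}
Higashitani and Matsushita stated three theorems on the edge rings of complete multipartite graphs, concerning the class group, the conic divisorial ideals, and non-commutative crepant resolutions (NCCRs). We give short proofs based on one symmetric grading of a polynomial ring. The class group is read off from a single relation. The description of the conic ideals is obtained for any number of parts, rather than at most four. The NCCRs are verified by hand with the Koszul complex on two variables. For $K_4$ the statement needs a correction: we show that the proposed module with five summands does not give an NCCR, and that it does once a sixth summand is added.
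\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
The conic divisorial ideals of a normal toric ring form a finite family of maximal Cohen--Macaulay (MCM, for short) modules of rank one \cite{Bru,BG1}. Their direct sum has an endomorphism ring of finite global dimension \cite{FMS,SpVdB}, but this ring is seldom MCM. To get a non-commutative crepant resolution (NCCR) in the sense of Van den Bergh \cite{VdB}, one looks for a smaller family.

Higashitani and Matsushita \cite{HM} studied these questions for edge rings of complete multipartite graphs. The purpose of this paper is to simplify the proofs of their three main theorems. All references to \cite{HM} are to the arXiv version of November 2020. The following later results are the closest to ours:
\begin{itemize}
\item class groups of normal edge rings are torsionfree \cite{HM2} (see also \cite{M1});
\item for any toric ring, the conic classes are described by inequalities indexed by the circuits of a matroid \cite{M2,M3};
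\item Beilinson's tilting bundles on products of projective spaces yield NCCRs of a family of toric rings \cite[Theorem 1.5]{HaN}. By Example~\ref{ex:222} below, this family contains the edge ring of $K_{2,2,2}$.
\end{itemize}
Our proofs do not use these results, nor any result of \cite{HM}.

\subsection{Edge rings of complete multipartite graphs}
Let $\kk$ be a field and write $[n]=\{1,\ldots,n\}$. Let $G=K_{r_1,\ldots,r_n}$, where $1\le r_1\le\cdots\le r_n$. Its vertex set is $V=V_1\sqcup\cdots\sqcup V_n$ with $|V_i|=r_i$, and its edges join the vertices of different parts. Put $d=|V|$. The \emph{edge ring} of $G$ is
\[
R=\kk[G]=\kk[\,t_ut_v : \{u,v\}\text{ is an edge}\,]\subset\kk[\,t_v:v\in V\,].
\]
As in Sections 4--6 of \cite{HM}, we assume throughout that
\begin{equation}\label{eq:hyp}
n\ge4,\quad\text{or}\quad n=3\text{ and }r_1\ge2.
\end{equation}

\subsection{Main Results}
We begin with the class group.

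\begin{thm}[{\cite[Theorem 1.3]{HM}}]\label{main1}
We have $\Cl(R)\cong\ZZ^n$.
\end{thm}

In Section~\ref{sec:class} we fix such an isomorphism, the same as in \cite{HM}, and write $M_\chi$ for the divisorial ideal of class $\chi\in\ZZ^n$. For a subset $I\subset[n]$ and a multi-set $J$ of elements of $[n]\setminus I$ with $|I|=|J|+2$, put
\[
\lambda_{I,J}(z)=\sum_{i\in I}z_i-\sum_{j\in J}z_j-z_n .
\]
Let $\calC(r_1,\ldots,r_n)\subset\RR^n$ be defined by the inequalities
\begin{align}
-r_j&\le z_i-z_j\le r_i &&\text{for all }i\ne j, \label{eq:C1}\\
1-|J|-\sum_{i\in[n]\setminus I}r_i-\sum_{j\in J}r_j&\le\lambda_{I,J}(z)\le|J|+1&&\text{for all }(I,J).\label{eq:C2}
\end{align}

\begin{thm}[{cf. \cite[Theorem 1.5]{HM}}]\label{main2}
For every $n$, the ideal $M_\chi$ is conic if and only if $\chi\in\calC(r_1,\ldots,r_n)\cap\ZZ^n$.
\end{thm}

\begin{rem}
This is the polytope of \cite[Subsection 1.4]{HM}, where the theorem is stated for $n\le4$. If $n\in I$, then \eqref{eq:C2} is the inequality of the second family there for the pair $(I\setminus\{n\},J)$. If $n\notin I$, it is that of the third family for $I$ and the multi-set $J$ with one more copy of $n$. The hypothesis \eqref{eq:hyp} cannot be omitted: $\kk[K_{1,1,1}]$ is a polynomial ring, while $\calC(1,1,1)$ contains both $(0,0,0)$ and $(1,1,1)$.
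\end{rem}

Under \eqref{eq:hyp}, the ring $R$ is Gorenstein only for $K_{2,2,2}$ and $K_4=K_{1,1,1,1}$ (Remark~\ref{rem:Gor}). For a finite set $\calL\subset\ZZ^n$, put $M_\calL=\bigoplus_{\chi\in\calL}M_\chi$.

\begin{thm}[{cf. \cite[Theorem 1.7]{HM}}]\label{main3}
The ring $\End_R(M_\calL)$ is an NCCR of $R$ in the following two cases:
\begin{itemize}
\item[(1)] $G=K_{2,2,2}$ and
\begin{align*}
\calL=\{&(0,0,-1),(0,0,0),(1,0,0),(1,-1,0),\\
&(1,0,1),(0,-1,-1),(1,-1,-1),(0,-1,-2)\};
\end{align*}
\item[(2)] $G=K_4$ and $\calL=\calL'\cup\{(1,0,1,1)\}$, where
\[
\calL'=\{(0,0,0,0),(1,0,0,0),(1,0,0,1),(1,1,0,1),(1,1,1,2)\}.
\]
\end{itemize}
\end{thm}

Part (1) is exactly the statement of \cite{HM}. Part (2) is stated there with $\calL'$ in place of $\calL$, and in that form it is false.

\begin{prop}\label{prop:five}
For $G=K_4$, the ring $\End_R(M_{\calL'})$ is not an NCCR of $R$.
\end{prop}

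The simplifications all come from treating the $n$ parts symmetrically.
\begin{itemize}
\item For Theorem~\ref{main1}, the single relation $2g+f_1+\cdots+f_n=0$ replaces the computation of a Smith normal form. Normality and the facets of the edge polytope are obtained along the way.
\item For Theorem~\ref{main2}, we list the facet normals of a zonotope, and need not find the vertices of $\calC(r_1,\ldots,r_n)$. This is the method of \cite{M2,M3}; the point is that the list is short in our grading.
\item For Theorem~\ref{main3}, the proof in \cite{HM} uses tables with $19$ and $22$ rows and a computation in {\tt Macaulay2}. We use an induction on a cube for $K_{2,2,2}$, and eight short exact sequences for $K_4$, one of which replaces the computer. No tilting theory is needed.
\end{itemize}

\subsection{Organization}
In Section~\ref{sec:facet}, we present $R$ as the degree zero part of a polynomial ring and find its facets. Theorems~\ref{main1} and \ref{main2} are proved in Sections~\ref{sec:class} and \ref{sec:conic}. In Section~\ref{sec:NCCR}, we prove Theorem~\ref{main3} and Proposition~\ref{prop:five}.

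\section{Gradings and facets of edge rings}\label{sec:facet}

Let
\[
X=(\ZZ f_1\oplus\cdots\oplus\ZZ f_n\oplus\ZZ g)\big/\ZZ(2g+f_1+\cdots+f_n),\qquad h_i=f_i+g.
\]
We grade $S=\kk[\,x_v\ (v\in V),\ y_1,\ldots,y_n\,]$ by $X$, setting
\[
\deg x_v=h_i\quad(v\in V_i),\qquad \deg y_i=f_i .
\]
The degrees of the $d+n$ variables are called the \emph{weights}. They generate $X$. Let $\Gamma\subset\ZZ^{d+n}$ be the lattice of exponents of Laurent monomials of degree zero, so that $X=\ZZ^{d+n}/\Gamma$. To an edge $e=\{u,v\}$ with $u\in V_i$ and $v\in V_j$ we attach the monomial
\[
m_e=x_ux_v\prod_{l\ne i,j}y_l\in S_0 .
\]

\begin{lem}\label{lem:S0}
Every monomial of $S_0$ is a product of monomials $m_e$. The substitution $x_v\mapsto t_v$, $y_i\mapsto1$ gives an isomorphism $S_0\cong R$.
\end{lem}

\begin{proof}
Write $a(W)=\sum_{v\in W}a_v$. The degree of $x^ay^b$ is $a(V)g+\sum_i(a(V_i)+b_i)f_i$. It vanishes if and only if, for some integer $k$,
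\[
a(V)=2k\quad\text{and}\quad b_i=k-a(V_i)\ \text{ for all }i.
\]
So $a$ determines $b$, and the substitution is injective on $S_0$.

Let $x^ay^b\in S_0$. List the vertices part by part, repeating $v$ exactly $a_v$ times. The list has length $2k$, and each part occupies at most $k$ consecutive places because $b_i\ge0$. Hence, for $j\in[k]$, the entries in places $j$ and $j+k$ form an edge $e_j$. The product $m_{e_1}\cdots m_{e_k}$ has degree zero and $x$-exponent $a$, so it equals $x^ay^b$. Since $m_{\{u,v\}}\mapsto t_ut_v$, the image of $S_0$ is $R$.
\end{proof}

From now on we identify $R$ with $S_0$.

\begin{lem}\label{lem:facet}
The lattice $\Gamma$ contains a vector with positive entries. The $d+n$ coordinate functions map $\Gamma$ onto $\ZZ$, and define distinct facets of the cone $\Gamma_\RR\cap\RR_{\ge0}^{d+n}$.
\end{lem}

\begin{proof}
We claim that for any two distinct variables $p$ and $q$, some $m_e$ is divisible by $q$ and not by $p$.

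Let $p=y_i$. We need an edge that meets $V_i$. Every vertex lies on such an edge, and since $n\ge3$, such an edge can avoid any given part $V_j$ with $j\ne i$.

Let $p=x_v$. We need an edge of $G\setminus v$. By \eqref{eq:hyp}, this graph still has at least three parts. So its edges cover its vertices, and one of them avoids any given part. This proves the claim.

Consequently, the product of all $m_e$ has positive exponents, and the product of those not divisible by $p$ gives a point of the cone at which only the $p$-th coordinate vanishes. Thus the coordinates define distinct facets. Each coordinate takes the value $1$ on the exponent of some $m_e$.
\end{proof}

\section{Class groups of the edge rings}\label{sec:class}

We recall the standard description of the class group of a normal toric ring.

\begin{prop}[{see \cite[Section 4.F]{BG2}}]\label{prop:standard}
Let $\Gamma\subset\ZZ^m$ be a lattice with the properties listed in Lemma~\ref{lem:facet}, and let $A=\kk[\Gamma\cap\ZZ^m_{\ge0}]$. For $a\in\ZZ^m$, let $T(a)$ be spanned by the Laurent monomials with exponents in $\{b\in\Gamma:b\ge a\}$. Then $A$ is normal, $T(a)$ is divisorial, the map $a\mapsto T(a)$ induces an isomorphism $\ZZ^m/\Gamma\cong\Cl(A)$, and $\Hom_A(T(a),T(a'))=T(a'-a)$.
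\end{prop}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemmas~\ref{lem:S0} and \ref{lem:facet} and Proposition~\ref{prop:standard}, we have $\Cl(R)\cong X$. The relation defining $X$ merely eliminates $f_n$, so $X\cong\ZZ^n$.
\end{proof}

We identify $X$ with $\ZZ^n$ through the basis $f_1,\ldots,f_{n-1},h_n$, as in \cite{HM}. Then $g=(-1,\ldots,-1)$ and $f_n=(1,\ldots,1,2)$. If $a\in\ZZ^{d+n}$ has class $\chi$ in $X$, then dividing by the monomial with exponent $a$ gives $T(a)\cong S_{-\chi}$. We therefore put
\[
M_\chi=S_{-\chi},\qquad\text{so that}\qquad \Hom_R(M_{\chi'},M_\chi)=S_{\chi'-\chi}.
\]
The other sign convention replaces $\End_R(M_\calL)$ by its opposite ring, which affects neither Theorem~\ref{main3} nor Proposition~\ref{prop:five}.

\begin{rem}\label{rem:Gor}
By the theorem of Danilov and Stanley, the canonical module is $T(1,\ldots,1)$. Its class $\sum_i(r_i+1)f_i+dg$ vanishes if and only if $r_i+1=d/2$ for all $i$. This means that all $r_i$ are equal to some $r$ with $(n-2)r=2$. So $R$ is Gorenstein precisely for $K_{2,2,2}$ and $K_4$, in agreement with \cite[Remark 2.8]{OH}.
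\end{rem}

\section{Conic divisorial ideals of the edge rings}\label{sec:conic}

\subsection{Preliminaries on conic divisorial ideals}

\begin{defi}[{\cite[Section 3]{BG1}}]
The ideal $T(a)$ is \emph{conic} if $a=\lceil b\rceil$ for some $b\in\Gamma_\RR$, where the ceiling is taken entrywise.
\end{defi}

Conic ideals are MCM \cite[Section 3]{BG1}. Let $\pi:\RR^{d+n}\to X_\RR=\RR^n$ be the quotient map, and let $\calZ=\pi([0,1]^{d+n})$ be the zonotope generated by the weights. The next lemma is well known (see \cite{Bru,M2,SpVdB}).

\begin{lem}\label{lem:zono}
The ideal $M_\chi$ is conic if and only if $\chi$ is an interior point of $\calZ$.
\end{lem}

\begin{proof}
By definition, $M_\chi$ is conic if and only if $\chi\in\pi([0,1)^{d+n})$. Adding a small multiple of a positive vector of $\Gamma$ shows that this set equals $\pi((0,1)^{d+n})$, which is the interior of $\calZ$.
\end{proof}

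\subsection{Proof of Theorem~\ref{main2}}
A linear form $\lambda$ on $X_\RR$ is determined by the numbers $\mu_i=\lambda(f_i)$, and we have $\sum_i\mu_i=-2\lambda(g)$. Its maximum on $\calZ$ is the sum of its positive values on the weights, and its minimum is the sum of the negative ones. Here $f_i$ is counted once and $h_i$ is counted $r_i$ times.

The form $z_i-z_j$ is $1$ on $f_i$ and $h_i$, is $-1$ on $f_j$ and $h_j$, and vanishes on the other weights. So its range on $\calZ$ is $[-r_j-1,\,r_i+1]$.

The form $\lambda_{I,J}$ is $-1$ on $g$. It has $\mu_i=1$ for $i\in I$, and for $i\notin I$ the number $-\mu_i$ is the multiplicity of $i$ in $J$. So its range on $\calZ$ is
\[
\Bigl[-|J|-\sum_{i\in[n]\setminus I}r_i-\sum_{j\in J}r_j,\ \ |J|+2\Bigr].
\]
Thus, for a lattice point $\chi$, the inequalities \eqref{eq:C1} and \eqref{eq:C2} say precisely that each of these forms takes at $\chi$ a value strictly inside its range. By Lemma~\ref{lem:zono}, they hold if $M_\chi$ is conic.

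Conversely, let $\chi\in\calC(r_1,\ldots,r_n)\cap\ZZ^n$. We must show that $\lambda(\chi)$ is strictly inside the range of $\lambda$ for each facet normal $\lambda$ of $\calZ$. Every facet of a zonotope is parallel to a hyperplane spanned by generators. Hence $\lambda$ vanishes on $n-1$ linearly independent weights.

Suppose that $\lambda(g)=0$. These weights lie in the span of $g$ and the $f_i$ with $\mu_i=0$, so at most two $\mu_i$ are nonzero. As $\sum_i\mu_i=0$, the form $\lambda$ is a multiple of some $z_i-z_j$, and we are done.

Otherwise, we rescale so that $\lambda(g)=-1$. For each $i$, the form $\lambda$ vanishes on at most one of $f_i$ and $h_i$. So there is an index $k$ such that $\mu_i\in\{0,1\}$ for all $i\ne k$. Let $I=\{i\ne k:\mu_i=1\}$. Then $\mu_k=2-|I|$, and there are three cases.
\begin{itemize}
\item If $|I|\ge2$, then $\lambda=\lambda_{I,J}$, where $J$ consists of $|I|-2$ copies of $k$.
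\item If $|I|=1$, then $\lambda=\lambda_{I\cup\{k\},\emptyset}$.
\item If $I=\emptyset$, then $\lambda=\lambda_{\{j,k\},\emptyset}+(z_k-z_j)$ for any $j\ne k$. Adding \eqref{eq:C1} and \eqref{eq:C2} gives $1-\sum_{i\ne k}r_i\le\lambda(\chi)\le r_k+1$, whereas the range of $\lambda$ on $\calZ$ is $[-\sum_{i\ne k}r_i,\ r_k+2]$.
\end{itemize}
In each case $\lambda(\chi)$ is strictly inside the range. \qed

\medskip
We abbreviate $\lambda_{\{i,j\},\emptyset}$ to $\lambda_{ij}$, and record the two Gorenstein cases.

\begin{ex}\label{ex:222}
Let $G=K_{2,2,2}$ and $\{i,j,k\}=[3]$. Then $f_i=-h_j-h_k$, and $h_1,h_2,h_3$ is a basis of $X$. The coordinates in this basis are
\[
(w_1,w_2,w_3)=(-z_2,\,-z_1,\,z_3-z_1-z_2).
\]
We have $\lambda_{jk}=-w_i$ and $z_i-z_j=w_i-w_j$. So \eqref{eq:C2} reads $|w_i|\le1$, which implies \eqref{eq:C1}. Hence the conic classes are those with $w\in\{-1,0,1\}^3$.
\end{ex}

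\begin{ex}\label{ex:K4}
Let $G=K_4$. For $\{i,j,k,l\}=[4]$, the inequalities are $|z_i-z_j|\le1$, $|\lambda_{ij}|\le1$ and $|\lambda_{ij}+z_k-z_l|\le2$. The last kind follows from the first two. The form $\lambda_{ij}$ takes values in $\{0,1\}$ on $f_1,\ldots,f_4$, and in $\{0,-1\}$ on $h_1,\ldots,h_4$. Together with the values of $z_i-z_j$ found above, this shows that the classes
\[
0,\qquad\pm f_i,\qquad\pm h_i,\qquad\pm(f_i+h_j)\quad(i\ne j)
\]
are conic.
\end{ex}

\section{NCCRs of the Gorenstein edge rings}\label{sec:NCCR}

\begin{defi}[\cite{VdB}]
Let $A$ be a Gorenstein normal domain and $M\ne0$ a reflexive $A$-module. Then $\End_A(M)$ is an \emph{NCCR} of $A$ if it is an MCM $A$-module and has finite global dimension.
\end{defi}

\subsection{Preliminaries on projective dimensions}
Fix a finite set $\calL\subset X$ and let $\Lambda=\End_R(M_\calL)$. This is the ring of matrices whose $(\ell,\ell')$-entry lies in $S_{\ell'-\ell}$, where $\ell,\ell'\in\calL$. So $\Lambda$ is MCM if and only if $S_{\ell'-\ell}$ is MCM for all $\ell,\ell'\in\calL$.

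The assignment $\Phi(N)=\bigoplus_{\ell\in\calL}N_\ell$ is an exact functor from $X$-graded $S$-modules to right $\Lambda$-modules. Put
\[
F_\chi=\Phi(S(-\chi))=\bigoplus_{\ell\in\calL}S_{\ell-\chi}\quad(\chi\in X),\qquad
\Sigma_\ell=\Phi(\kk(-\ell))\quad(\ell\in\calL).
\]
We call $\chi$ \emph{good} if $\pdim_\Lambda F_\chi<\infty$. Each $\ell\in\calL$ is good, since $F_\ell$ is a row of $\Lambda$. Only the differences $\ell-\chi$ and $\ell'-\ell$ occur in these definitions, so we may translate $\calL$ and $\chi$ together by any vector of $X_\RR$.

The next two lemmas follow the method of \v{S}penko and Van den Bergh \cite[Section 10]{SpVdB}, which is also used in \cite{HM}. We need only the case of two variables.

\begin{lem}\label{lem:gldim}
If every $\Sigma_\ell$ has finite projective dimension, then $\gldim\Lambda<\infty$. This is the case if every $\chi\in X$ is good.
\end{lem}

\begin{proof}
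The total degree in $S$ makes $\Lambda$ a non-negatively graded Noetherian algebra, with semisimple degree zero part $\Lambda_0=\bigoplus_\ell\Sigma_\ell$. For such an algebra, $\gldim\Lambda=\pdim_\Lambda\Lambda_0$. For the second statement, apply $\Phi$ to the Koszul resolution of $\kk(-\ell)$ over $S$.
\end{proof}

\begin{lem}\label{lem:Koszul}
Let $\lambda$ be a linear form which is positive on the degrees of exactly two variables $p$ and $q$. Put $\alpha=\deg p$ and $\beta=\deg q$.
\begin{itemize}
\item[(a)] If $\lambda(\theta)>0$, there is an exact sequence
\[
0\to S_{\theta-\alpha-\beta}\to S_{\theta-\alpha}\oplus S_{\theta-\beta}\to S_\theta\to0 .
\]
\item[(b)] Assume that $\lambda(\chi)<\lambda(\ell)$ for all $\ell\in\calL\setminus\{\chi\}$, and that $\chi+\alpha$, $\chi+\beta$ and $\chi+\alpha+\beta$ are good. If $\chi\notin\calL$, then $\chi$ is good. If $\chi\in\calL$, then $(S/(p,q))_0$, placed in the component $\ell=\chi$, is a $\Lambda$-module of finite projective dimension.
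\end{itemize}
\end{lem}

\begin{proof}
A monomial whose degree $\theta$ satisfies $\lambda(\theta)>0$ is divisible by $p$ or $q$. Hence $(S/(p,q))_\theta=0$, and (a) is the degree $\theta$ part of the Koszul complex of $p,q$. Shifting this complex by $-\chi$ and applying $\Phi$, we get the exact sequence
\[
0\to F_{\chi+\alpha+\beta}\to F_{\chi+\alpha}\oplus F_{\chi+\beta}\to F_\chi\to\bigoplus_{\ell\in\calL}(S/(p,q))_{\ell-\chi}\to0 .
\]
In the last term, the summands with $\ell\ne\chi$ vanish. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{main3} for $K_{2,2,2}$}
In the coordinates $w$ of Example~\ref{ex:222}, the set $\calL$ is $\{0,1\}\times\{-1,0\}\times\{-1,0\}$. After a translation, we may assume that $\calL=\{0,1\}^3$. Differences of its elements lie in $\{-1,0,1\}^3$ and so are conic. Hence $\Lambda$ is MCM.

We show that every $\chi=(w_1,w_2,w_3)$ is good. (Boxes of weights are also used in \cite{HN,M2}.) We use induction on the pair
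\[
\Bigl(\sum_i\max(w_i-1,0),\ \sum_i\max(-w_i,0)\Bigr),
\]
ordered lexicographically. If the pair is $(0,0)$, then $\chi\in\calL$.

Suppose that some $w_i>1$, and take $\lambda=-w_i$. Its positive weights are $f_j=-h_i-h_k$ and $f_k=-h_i-h_j$. Adding one or both of them to $\chi$ lowers $w_i$ and raises no coordinate, so the first entry of the pair drops.

Otherwise, all coordinates are at most $1$ and some $w_i<0$. Take $\lambda=w_i$. Its positive weights are the two copies of $h_i$. Adding one or both raises $w_i$ to at most $1$, so the first entry stays zero and the second drops.

In both cases $\lambda(\chi)<\lambda(\ell)$ for all $\ell\in\calL$, and $\chi$ is good by Lemma~\ref{lem:Koszul}(b). Lemma~\ref{lem:gldim} completes the proof. \qed

\subsection{Proof of Theorem~\ref{main3} for $K_4$}
Let $V_i=\{i\}$. In terms of the weights,
\[
\calL=\{0,\ f_1,\ f_4,\ f_1+h_4,\ -h_2,\ -h_3\},
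\]
where $-h_2=(1,0,1,1)$ is the added class.

\medskip\noindent
\emph{The MCM property.} We have $f_1+h_4=f_4+h_1=-f_2-h_3=-f_3-h_2$. It follows that every difference of two elements of $\calL$ is one of the conic classes in Example~\ref{ex:K4}, except for $\pm(f_1-f_4)$ and $\pm(h_2-h_3)=\pm(f_2-f_3)$. For $i\ne j$, the form $\lambda_{ij}$ is positive exactly on the degrees of $y_i$ and $y_j$. So Lemma~\ref{lem:Koszul}(a) with $\theta=f_i$ gives
\[
0\to S_{-f_j}\to R\oplus S_{f_i-f_j}\to S_{f_i}\to0 .
\]
The outer terms are conic, so $S_{f_i-f_j}$ is MCM. Hence $\Lambda$ is MCM.

\medskip\noindent
\emph{The global dimension.} We choose coordinates $(w_1,w_2,w_3,w_4)$ on $X_\RR$ in which
\[
f_1=(1,1,1,0),\quad f_4=(1,1,-1,0),\quad f_2=(-1,1,0,1),\quad f_3=(-1,1,0,-1).
\]
Then $g=(0,-2,0,0)$. After translating $\calL$ by $(-1,0,0,0)$, we have
\begin{align*}
\text{the eight weights:}&\quad(1,\pm1,\pm1,0),\ (-1,\pm1,0,\pm1);\\
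\calL:&\quad(\pm1,0,0,0),\ (0,1,\pm1,0),\ (0,1,0,\pm1).
\end{align*}
Both sets are preserved by the sign changes of $w_3$ and of $w_4$, and by $w\mapsto(-w_1,w_2,w_4,w_3)$. These symmetries permute the variables, and so induce automorphisms of $\Lambda$ which permute the $F_\chi$ and the $\Sigma_\ell$. In particular, they preserve goodness. They have two orbits on $\calL$, represented by $(0,1,-1,0)$ and $(-1,0,0,0)$. Thus only two of the $\Sigma_\ell$ need to be considered.

We apply Lemma~\ref{lem:Koszul}(b) to the following rows in order. The fourth column compares $\lambda(\chi)$ with the minimum of $\lambda$ on $\calL\setminus\{\chi\}$.

\begin{center}
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lllll}\toprule
$\chi$ & $\lambda$ & $\alpha,\ \beta$ & & $\chi+\alpha,\ \chi+\beta;\ \chi+\alpha+\beta$\\ \midrule
$(1,2,0,0)$ & $-w_1-w_2$ & $(-1,-1,0,\pm1)$ & $-3<-1$ & $(0,1,0,\pm1);\ (-1,0,0,0)$\\
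$(2,1,0,1)$ & $-w_1-w_4$ & $(-1,\pm1,0,-1)$ & $-3<-1$ & $(1,1\pm1,0,0);\ (0,1,0,-1)$\\
$(1,0,1,1)$ & $w_2-w_3-w_4$ & $f_4,\ f_3$ & $-2<0$ & $(2,1,0,1),(0,1,1,0);\ (1,2,0,0)$\\
$(0,-1,1,0)$ & $w_2-w_3-w_4$ & $f_4,\ f_3$ & $-2<0$ & $(1,0,0,0),(-1,0,1,-1);\ (0,1,0,-1)$\\
$(2,1,1,0)$ & $-w_1-w_2$ & $(-1,-1,0,\pm1)$ & $-3<-1$ & $(1,0,1,\pm1);\ (0,-1,1,0)$\\ \midrule
$(0,1,-1,0)$ & $w_3$ & $(1,\pm1,1,0)$ & $-1<0$ & $(1,1\pm1,0,0);\ (2,1,1,0)$\\
$(-1,0,0,0)$ & $w_1+w_2$ & $(1,1,\pm1,0)$ & $-1<1$ & $(0,1,\pm1,0);\ (1,2,0,0)$\\ \bottomrule
\end{tabular}
\end{center}

Up to symmetry, each vector in the last column lies in $\calL$ or is the $\chi$ of an earlier row. So the first five $\chi$ are good, and each of the last two rows gives a module $Q=(S/(p,q))_0$ of finite projective dimension. By Lemma~\ref{lem:S0}, the algebra $Q$ is generated by the $m_e$ divisible by neither $p$ nor $q$.

In the sixth row, $\{p,q\}=\{y_1,x_1\}$. Every $m_e$ is divisible by one of these, so $Q=\kk=\Sigma_\chi$.

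In the seventh row, $\{p,q\}=\{y_1,y_4\}$. Only $m=m_{\{1,4\}}$ survives, so $Q=\kk[m]$. Since $m$ is central in $\Lambda$, we have an exact sequence of $\Lambda$-modules $0\to Q\xrightarrow{m}Q\to\Sigma_\chi\to0$.

Hence all $\Sigma_\ell$ have finite projective dimension, and Lemma~\ref{lem:gldim} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:five}}
We use the following result of Iyama and Wemyss \cite[Proposition 4.5]{IW}. Let $A$ be a Gorenstein normal affine domain, and let $M$ and $N$ be reflexive $A$-modules. If $\End_A(M)$ is an NCCR and $\End_A(M\oplus N)$ is MCM, then $N$ is a direct summand of a finite direct sum of copies of $M$.

We return to the coordinates $z$, and put $\chi=(1,0,1,1)$. We have shown that $\End_R(M_{\calL'}\oplus M_\chi)$ is MCM. If $\End_R(M_{\calL'})$ were an NCCR, the identity of $M_\chi$ would therefore factor through copies of $M_{\calL'}$. This would give
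\[
1\in\sum_{\ell\in\calL'}S_{\ell-\chi}\,S_{\chi-\ell}.
\]
But $\chi\notin\calL'$, so no element of the right-hand side has a nonzero constant term. \qed

\begin{rem}
The argument for $K_4$ in \cite[Subsection 6.2]{HM} fails because its table contains a cycle. With the linear forms listed there, each class in the chain
\begin{align*}
(0,1,0,0)&\to(0,0,-1,0)\to(-1,-1,0,-1)\\
&\to(0,-1,0,-1)\to(1,0,1,1)\to(0,1,0,0)
\end{align*}
is resolved by a complex involving the next one. The class added in Theorem~\ref{main3}(2) is a member of this cycle.
\end{rem}

\end{document}
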